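\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\per}{\mathcal{P}}
\newcommand{\nl}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\en}{\mathcal{E}_\gamma}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\sym}{\mathscr{K}_k}
\newcommand{\pol}{\mathscr{P}_n}

\title[The planar anisotropic liquid drop model]{The sharp fission threshold for crystalline and anisotropic liquid drops in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

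\begin{abstract}
We study, at every mass, the planar liquid drop model with an anisotropic perimeter and a Riesz repulsion of exponent $0<\alpha\leq1$, which includes the Coulomb kernel. For each surface tension with a rotational symmetry of order at least four, we prove that there is a critical mass up to which the minimizer exists, is unique and is convex, and above which no minimizer exists. For crystalline tensions the minimizer is always a polygon with the normals of the Wulff shape. A regular polygon minimizes its own energy exactly until two distant copies of half the area do better. This last statement fails for the square when $\alpha$ is close to $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the variational problem
\begin{equation}\label{eq:min}
\min\bigl\{\en(F)\,:\,F\subset\R^2,\ |F|=1\bigr\},
\end{equation}
where $F$ ranges over sets of finite perimeter, $\gamma>0$, $\psi$ is a convex surface tension, and
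\begin{equation}\label{eq:energy}
\en(F):=\int_{\partial^*F}\psi(\nu_F)\dd\Hone+\gamma\int_F\int_F\frac{\dd X\dd Y}{|X-Y|^\alpha}.
\end{equation}
By scaling, this is the problem with coupling constant $1$ and mass $\gamma^{2/(3-\alpha)}$.

For Euclidean $\psi$, \eqref{eq:energy} is the planar version of Gamow's liquid drop energy. The central conjecture on that model \cite{CP} is that the drop is a ball until fission becomes favourable, and that no minimizer exists afterwards. It was first proved for sufficiently small exponents $\alpha$ \cite{KM,BC}, and Frank and Nam \cite{FN} showed existence up to the conjectured threshold. The three-dimensional Coulomb case was recently settled by Chodosh and Gianocca \cite{CG}. See \cite{3d} for the other exponents in three dimensions and \cite{2d} for the planar Coulomb case.

The anisotropic problem is due to Choksi, Neumayer and Topaloglu \cite{CNT}. They proved existence for small $\gamma$ and nonexistence for large $\gamma$. They also found that a smooth non-round Wulff shape is never critical, while the square is the minimizer for small $\gamma$. Bonacini, Cristoferi and Topaloglu \cite{BCT} extended the latter result to a class of symmetric polytopes, by means of the rigidity theorems of \cite{FM,FZ} and the quantitative Wulff inequality \cite{FMP}. For arbitrary $\gamma$ they showed that the boundary of a planar crystalline minimizer consists of a part aligned with the Wulff shape and a part lying in a level set of the potential. Further results at small mass are in \cite{MT,In}. These works leave open the shape of minimizers outside the perturbative regime, and whether there is a critical mass at all.

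We answer both questions for $0<\alpha\leq1$ and symmetric tensions.
\begin{itemize}\setlength\itemsep{0.5em}
\item If $\psi$ has a rotational symmetry of order at least four, then \eqref{eq:min} is solvable precisely for $\gamma$ in an interval $(0,\gamma_*]$, and the solution is unique and convex (Theorem~\ref{thm:main1}). No regularity of $\psi$ is required. If $\psi$ is crystalline, the solution is a polygon whose whole boundary is aligned with the Wulff shape.
\item For regular polygons, and for all the polygons of \cite{BCT} with at least seven sides, the Wulff shape is the minimizer exactly up to the explicit threshold given by fission into two equal pieces (Theorem~\ref{thm:main2}).
\end{itemize}
The second statement needs some restriction on $\alpha$: for $\alpha$ near $2$ the square is beaten by a rectangle before the fission threshold is reached (Proposition~\ref{prop:square}). We do not treat higher dimensions, and for the triangle we do not prove nonexistence above the threshold.

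The main step is a criterion under which a convex critical set minimizes the energy among all connected sets. We subtract from the kernel one of its tangent lines. The nonnegative remainder is integrated along chords, and the linear part is expressed through projections. We then write the Wulff shape as a Minkowski integral of convex bodies, one for each direction, adapted to the critical set. The energy becomes an integral of one-directional energies, and the critical set minimizes each of them. This is shown by a variant of the Knothe--Gromov proof of the Wulff inequality (see \cite{FMP}); transport methods for planar crystals go back to McCann \cite{Mc}. The same splitting of the kernel gives a lower bound for the perimeter of spread-out connected sets, which leads to nonexistence.

\subsection*{Structure of the paper}
Section~\ref{sec:main} contains the notation and the statements. The minimality criterion is proved in Section~\ref{sec:calibration}, and the two theorems in Section~\ref{sec:proofs}. Section~\ref{sec:large} deals with the square for large exponents.

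\section{Definitions and main results}\label{sec:main}

\subsection{The energy functional}
Except in Section~\ref{sec:large}, we assume $0<\alpha\leq1$. The tension $\psi$ is the support function of a convex body $W$, the \emph{Wulff shape}, with the origin in its interior. We write $\en=\per_\psi+\gamma\nl$ for the two terms in \eqref{eq:energy}, and $\per$ for the Euclidean perimeter. Translating $W$ does not affect $\per_\psi$. Multiplying $\psi$ and $\gamma$ by a constant, we normalize
\[
|W|=1 .
\]
Then $\per_\psi(W)=2$, and the Wulff inequality reads $\per_\psi(F)\geq2|F|^{1/2}$. We set
\begin{equation}\label{eq:const}
a:=2-\frac\alpha2,\qquad \Gamma_*:=\frac{\sqrt2-1}{1-2^{1-a}},\qquad \gamma_W:=\frac{2\Gamma_*}{\nl(W)} .
\end{equation}
Note that $\Gamma_*\leq\sqrt2$. If $|E|=1$, then $j$ infinitely distant copies of $E$, each scaled to area $1/j$, have energy $\sqrt j\,\per_\psi(E)+j^{1-a}\gamma\nl(E)$. Hence two copies tie with $E$ exactly when $\gamma\nl(E)=\Gamma_*\per_\psi(E)$. For $E=W$ this happens at $\gamma=\gamma_W$.

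We call a set of finite perimeter \emph{connected} if it is indecomposable. By \cite{ACMM}, a set $F$ of finite perimeter and area is the disjoint union of at most countably many connected sets $F_i$, with $\per_\psi(F)=\sum_i\per_\psi(F_i)$. Thus $\en(F)\geq\sum_i\en(F_i)$, strictly if there are at least two components. Connected planar sets are bounded. By moving finitely many of them far apart and rescaling, one sees that the infimum in \eqref{eq:min} is at most $\sum_i\en(F_i)$ for any connected sets $F_i$ of total area $1$. In particular, \emph{every solution of \eqref{eq:min} is connected}. We put
\[
\mathfrak e(\gamma):=\inf\bigl\{\en(F):\ F\text{ connected},\ |F|=1\bigr\}.
\]

\subsection{Symmetric bodies and critical sets}
\begin{definition}
For $k\geq4$, let $\sym$ be the class of planar convex bodies of area $1$ which are invariant under the rotation by $2\pi/k$ about the origin.
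\end{definition}

\begin{definition}
A convex body $E$ of area $1$ is \emph{critical} for $\en$ if, for all $\varphi\in C(\mathbb S^1)$,
\begin{equation}\label{eq:crit}
\int_{\partial W}\varphi(\nu_W)\dd\Hone=\int_{\partial E}(\mu-2\gamma v_E)\,\varphi(\nu_E)\dd\Hone,
\end{equation}
where $v_E(X):=\int_E|X-Y|^{-\alpha}\dd Y$ and
\begin{equation}\label{eq:mu}
\mu:=\tfrac12\per_\psi(E)+a\gamma\nl(E).
\end{equation}
\end{definition}

If \eqref{eq:crit} holds for some constant $\mu$, then testing it with the support function of $E$ gives \eqref{eq:mu}.

\begin{remark}\label{rmk:polygons}
The class $\pol$ of \cite{BCT} consists of the convex $n$-gons of area $1$ which are symmetric about every angle bisector. The symmetry group of such a polygon is transitive on the sides. So if $W\in\pol$ and $E=W$, both sides of \eqref{eq:crit} are multiples of the sum of the values of $\varphi$ at the normals. Hence $W$ is critical for every $\gamma$. A polygon in $\pol$ is regular if $n$ is odd, and has a rotational symmetry of order $n/2$ if $n$ is even. For $n\geq7$ it therefore belongs, up to translation, to some $\sym$.
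\end{remark}

\subsection{Main results}
Uniqueness is always meant up to translations and null sets.

\begin{theorem}[Classification at every mass]\label{thm:main1}
Let $0<\alpha\leq1$ and $W\in\sym$, $k\geq4$. There is $\gamma_*\in[\gamma_W,\infty)$ with the following properties.
\begin{enumerate}
\item For $\gamma\leq\gamma_*$, problem \eqref{eq:min} has a unique solution. It is convex and belongs to $\sym$. If $W$ is a polygon, the solution is a polygon with the same exterior normals as $W$.
\item For $\gamma>\gamma_*$, problem \eqref{eq:min} has no solution.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharp threshold for polygons]\label{thm:main2}
Let $0<\alpha\leq1$, and let $W$ be a regular $n$-gon with $n\geq3$, or a polygon in $\pol$ with $n\geq7$. Then $W$ solves \eqref{eq:min} if and only if $\gamma\leq\gamma_W$, and in that case it is the unique solution. If $n\geq4$ and $\gamma>\gamma_W$, there is no solution.
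\end{theorem}

For example, take $\alpha=1$ and the (unnormalized) tension $|\nu_1|+|\nu_2|$. The unit square is the unique minimizer for
\[
\gamma\leq\frac{\sqrt2}{\log(1+\sqrt2)-\frac13(\sqrt2-1)}=1.902\ldots,
\]
and there is no minimizer for larger $\gamma$.

Both theorems rest on the following criterion, in which no symmetry is assumed. Let $D_0:=2/\sqrt\pi$ be the diameter of the disc of area $1$. For a convex body $E$, let $\bar\sigma_\theta$ be the length of its longest chord orthogonal to $e_\theta:=(\cos\theta,\sin\theta)$, and set
\[
\Lambda(E):=\frac1\pi\int_0^\pi\Bigl(\frac{\bar\sigma_\theta}{D_0}-1\Bigr)_+^3\dd\theta .
\]

\begin{mainlemma}[Minimality among connected sets]
Let $\psi$ be any surface tension, and let $E$ be critical for $\en$. If
\begin{equation}\label{eq:criterion}
\frac{\mu}{2\gamma}>D_0^{-\alpha}\Bigl(\frac{2+\alpha}{2-\alpha}+\frac{4\alpha}3\Lambda(E)\Bigr),
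\end{equation}
then $E$ is the unique minimizer of $\en$ among connected sets of area $1$. Moreover $\mu-2\gamma v_E>0$ on $\partial E$.
\end{mainlemma}

\section{Proof of the minimality criterion}\label{sec:calibration}

Let $F$ be connected with $|F|=1$, and fix $\theta\in(0,\pi)$. For a.e.\ $y$, the section $F_y:=\{t:ye_\theta+te_\theta^\perp\in F\}$ is equivalent to a union of $N(y)<\infty$ separated intervals, of lengths $\ell_j(y)$. We put
\[
\sigma_F(y):=\sum_j\ell_j(y),\qquad m_F(y):=\int_{-\infty}^y\sigma_F,\qquad J:=\{0<m_F<1\}.
\]
The dependence on $\theta$ is usually omitted. For a.e.\ $y$, cutting $F$ along the line $\{X\cdot e_\theta=y\}$ increases the total perimeter by $2\sigma_F(y)$. Since $F$ is indecomposable, it follows that
\begin{equation}\label{eq:N}
N\geq1\quad\text{a.e.\ in }J.
\end{equation}
We use the slicing theory of sets of finite perimeter \cite[Section~3.11]{AFP} and two classical formulas of integral geometry \cite{Sa}:
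\begin{align}
\per(F)&=\int_0^\pi\!\int_J N\dd y\dd\theta,\label{eq:crofton}\\
\int_F\int_F K(|X-Y|)\dd X\dd Y&=\int_0^\pi\!\int_J\int_{F_y}\int_{F_y}|t-t'|K(|t-t'|)\dd t\dd t'\dd y\dd\theta\qquad(K\geq0).\label{eq:BP}
\end{align}

Given $D>0$, let $c_0-c_1t$ be the tangent line to $t^{-\alpha}$ at $t=D$:
\[
c_0:=(1+\alpha)D^{-\alpha},\qquad c_1:=\alpha D^{-1-\alpha},\qquad K(t):=t^{-\alpha}-c_0+c_1t\geq0 .
\]
Define the convex function $G\in C^2([0,\infty))$ by $G''(t)=2tK(t)$ and $G(0)=G'(0)=0$.

\begin{lemma}\label{lem:split}
For every connected $F$ of area $1$,
\begin{equation}\label{eq:split}
\nl(F)\geq c_0+\int_0^\pi\nl_\theta(F)\dd\theta,\qquad
\nl_\theta(F):=\int_J\Bigl[\sum_jG(\ell_j)-c_1m_F(1-m_F)\Bigr]\dd y .
\end{equation}
Equality holds if $F$ is convex.
\end{lemma}

\begin{proof}
Write $t^{-\alpha}=K(t)+c_0-c_1t$. In \eqref{eq:BP}, an interval of length $\ell$ contributes $G(\ell)$, and pairs of different intervals contribute a nonnegative amount. For the linear term use $|X|=\frac12\int_0^\pi|X\cdot e_\theta|\dd\theta$ and
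\[
\iint|y-y'|\,\sigma_F(y)\sigma_F(y')\dd y\dd y'=2\int m_F(1-m_F)\dd y.\qedhere
\]
\end{proof}

In the rest of this section $D=D_0$, and $E$ is as in the Main Lemma. We abbreviate $\sigma:=\sigma_E$ and $m:=m_E$. On the projection $[x_0,x_1]$ of $E$ in the direction $e_\theta$ we define
\[
M_\theta(x):=\int|x-x'|\,\sigma(x')\dd x',\qquad u_\theta(x):=G'(\sigma(x))-c_1M_\theta(x).
\]
The next lemma distributes the curvature $\mu-2\gamma v_E$ among the directions, in such a way that each direction receives a positive share.

\begin{lemma}\label{lem:kappa}
There are $\delta>0$ and a bounded measurable function $\theta\mapsto\mu_\theta$ such that $\kappa_\theta:=\mu_\theta-\gamma u_\theta$ satisfies $\kappa_\theta\geq\delta$ and
\begin{equation}\label{eq:kappa}
\int_0^\pi\kappa_\theta(X\cdot e_\theta)\dd\theta=\mu-2\gamma v_E(X)\qquad\text{for all }X\in\partial E.
\end{equation}
\end{lemma}

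\begin{proof}
Let $X\in\partial E$. For a.e.\ $\theta$, the chord through $X$ orthogonal to $e_\theta$ has $X$ as an endpoint. Polar coordinates about $X$ then give $\int_EK(|X-Y|)\dd Y=\frac12\int_0^\pi G'(\sigma(X\cdot e_\theta))\dd\theta$. Hence
\begin{equation}\label{eq:v}
2v_E(X)=2c_0+\int_0^\pi u_\theta(X\cdot e_\theta)\dd\theta .
\end{equation}
Let $U_\theta:=G'(\bar\sigma_\theta)-c_1\min M_\theta$, so that $u_\theta\leq U_\theta$. We estimate its two terms.

\medskip\noindent\textit{The chord term.} Since $\pi D^2=4$,
\[
\pi G'(D)=8D^{-\alpha}\Bigl(\frac1{2-\alpha}-\frac12-\frac\alpha6\Bigr).
\]
The inequality $s^{-\alpha}\leq1-\alpha+\alpha/s$ gives $sK(Ds)\leq\alpha D^{-\alpha}(s-1)^2$. As $G'$ is nondecreasing, we obtain
\[
\int_0^\pi G'(\bar\sigma_\theta)\dd\theta\leq\pi G'(D)+\frac{8\alpha}3D^{-\alpha}\Lambda(E).
\]

\medskip\noindent\textit{The projection term.} The minimum of $M_\theta$ is attained at the median, so
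\[
\min M_\theta=\max\Bigl\{\int_E\phi(X)\,X\cdot e_\theta\dd X:\ |\phi|\leq1,\ \int_E\phi=0\Bigr\}.
\]
Slide the chords of $E$ in a fixed direction, each at constant speed, until $E$ has become its mirror image. This motion preserves measure, so $\Phi(E):=\int_0^\pi\min M_\theta\dd\theta$ is a convex function of time, with equal values at the two ends. Therefore Steiner symmetrization does not increase $\Phi$. By continuity, $\Phi(E)$ is at least its value on the centred disc $B$ of area $1$:
\[
\Phi(E)\geq2\int_B|X|\dd X=\frac{2D}3 .
\]

\medskip\noindent\textit{Conclusion.} Adding up and using \eqref{eq:criterion},
\[
2c_0+\int_0^\pi U_\theta\dd\theta\leq2D^{-\alpha}\Bigl(\frac{2+\alpha}{2-\alpha}+\frac{4\alpha}3\Lambda(E)\Bigr)<\frac\mu\gamma .
\]
Define $\delta>0$ by $\pi\delta=\mu-2\gamma c_0-\gamma\int_0^\pi U_\theta\dd\theta$, and set $\mu_\theta:=\gamma U_\theta+\delta$. Then \eqref{eq:kappa} follows from \eqref{eq:v}.
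\end{proof}

The \emph{area measure} of a planar convex body is the image of arc length under the normal map. It equals $h''+h$, where $h$ is the support function, and it determines the body up to translation \cite{Sch}. From now on we discard the countably many $\theta$ for which $\partial E$ contains a segment orthogonal to $e_\theta$.

\begin{lemma}\label{lem:direction}
There is a convex body $W_\theta$ whose area measure is the image under $\nu_E$ of the measure $\kappa_\theta(X\cdot e_\theta)\dd\Hone$ on $\partial E$. If $\psi_\theta$ is its support function, then for every connected $F$ of area $1$
\begin{equation}\label{eq:direction}
\per_{\psi_\theta}(F)+\gamma\nl_\theta(F)\geq\per_{\psi_\theta}(E)+\gamma\nl_\theta(E).
\end{equation}
If equality holds, $\sigma_F$ is a translate of $\sigma$.
\end{lemma}

\begin{proof}
We work in the frame $(e_\theta,e_\theta^\perp)$ and write $\kappa=\kappa_\theta$.

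\medskip\noindent\textit{Step 1: the body $W_\theta$.} We have $E=\{x_0\leq x\leq x_1,\ t_-(x)\leq t\leq t_+(x)\}$, where $t_\pm$ are absolutely continuous and $\sigma=t_+-t_-$ vanishes at $x_0$ and $x_1$. Set
\[
Z(x):=\int_{x_0}^x\kappa,\qquad z_\pm(x):=\int_{x_0}^x\kappa\,t_\pm',\qquad H(t):=tG'(t)-G(t).
\]
We claim that
\begin{equation}\label{eq:omega}
z_+-z_-=\kappa\sigma+\gamma H(\sigma)+\gamma c_1m(1-m).
\end{equation}
Both sides vanish at $x_0$. Since $M_\theta'=2m-1$, we have $\kappa'=-\gamma G''(\sigma)\sigma'+\gamma c_1(2m-1)$, so both sides have derivative $\kappa\sigma'$. This proves \eqref{eq:omega}.

In particular $z_+(x_1)=z_-(x_1)$. The curves $(Z,z_\pm)$ thus have common endpoints, and their tangent vectors are $\kappa\cdot(1,t_\pm')$ with $\kappa>0$. They bound a convex body $W_\theta$ with the required area measure.

\medskip\noindent\textit{Step 2: the perimeter.} Let $T:=m^{-1}\circ m_F$ be the monotone map carrying $\sigma_F$ to $\sigma$. The points $(Z(T),z_\pm(T))$ belong to $W_\theta$. So, at a point of $\partial^*F$ with abscissa $y$ and normal $(\nu_1,\nu_2)$,
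\[
\psi_\theta(\nu)\geq Z(T(y))\,\nu_1+z_+(T(y))\,\nu_2^+-z_-(T(y))\,\nu_2^- .
\]
The function $Z\circ m^{-1}$ is monotone, continuous on $[0,1]$ and $C^1$ inside, and $m_F$ is monotone and Lipschitz. Hence $Z\circ T$ is absolutely continuous, with derivative $\kappa(T)\sigma_F/\sigma(T)$ on $J$. We integrate the first term by the divergence theorem and the other two by slicing:
\begin{equation}\label{eq:perlow}
\per_{\psi_\theta}(F)\geq\int_J\Bigl[\frac{\kappa\,\sigma_F^2}{\sigma}+N\,(z_+-z_-)\Bigr]\dd y .
\end{equation}
Here and in Step~3, the functions $\kappa,\sigma,m,z_\pm$ under an integral over $J$ are evaluated at $T(y)$. In particular $m=m_F$ there.

\medskip\noindent\textit{Step 3: the sum.} By convexity, $\sum_jG(\ell_j)\geq G'(\sigma)\sigma_F-NH(\sigma)$. We combine this with \eqref{eq:omega}, \eqref{eq:perlow} and then \eqref{eq:N}:
\begin{align*}
\per_{\psi_\theta}(F)+\gamma\nl_\theta(F)
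&\geq\int_J\Bigl[\frac{\kappa\,\sigma_F^2}\sigma+N\kappa\sigma+\gamma G'(\sigma)\sigma_F+(N-1)\gamma c_1m(1-m)\Bigr]\dd y\\
&\geq\int_J\bigl(2\kappa+\gamma G'(\sigma)\bigr)\sigma_F\dd y+\delta\int_J\frac{(\sigma_F-\sigma)^2}\sigma\dd y .
\end{align*}
The first integral in the last line equals $\int_{x_0}^{x_1}(2\kappa+\gamma G'(\sigma))\sigma\dd x$, which does not depend on $F$. For $F=E$ every inequality in Steps 2 and 3 is an equality, because $W_\theta$ has at $(Z(x),z_\pm(x))$ the same normal as $E$ at $(x,t_\pm(x))$. This proves \eqref{eq:direction}. Equality forces $T'=\sigma_F/\sigma(T)=1$ a.e.\ in $J$, where $T$ is locally Lipschitz. So $T$ is a translation.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
The positivity of $\mu-2\gamma v_E$ follows from \eqref{eq:kappa}. Translate each $W_\theta$ so that the point corresponding to one fixed point of $\partial E$ is the origin. By \eqref{eq:kappa} and \eqref{eq:crit}, the convex body with support function $\int_0^\pi\psi_\theta\dd\theta$ has the same area measure as $W$. It is therefore a translate of $W$, and $\per_\psi=\int_0^\pi\per_{\psi_\theta}\dd\theta$. For connected $F$ of area $1$, Lemmas~\ref{lem:split} and~\ref{lem:direction} now give
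\[
\en(F)\geq\gamma c_0+\int_0^\pi\bigl(\per_{\psi_\theta}(F)+\gamma\nl_\theta(F)\bigr)\dd\theta\geq\en(E).
\]
Suppose that equality holds, and translate $F$ so that it has the barycentre of $E$. Then $\sigma_F=\sigma_E$ for a.e.\ $\theta$. The Fourier transforms of $\chi_F$ and $\chi_E$ agree on almost every line through the origin, so $F=E$.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:main}}\label{sec:proofs}

To compare different exponents we use the length $s_\alpha(F)$ defined, for $|F|=1$, by
\begin{equation}\label{eq:s}
\int_F\int_F\frac{\dd X\dd Y}{|X-Y|^\alpha}=\frac{2\pi}{(2-\alpha)(3-\alpha)}\,s_\alpha(F)^{2-\alpha}.
\end{equation}

\begin{lemma}\label{lem:s}
If $F$ is connected with $|F|=1$, then $s_\alpha(F)\geq s_1(F)=\frac1\pi\int_0^\pi\!\int\sigma_F^2$. If $F$ is convex, then also $s_\alpha(F)\leq\sqrt{3/\pi}$.
\end{lemma}

\begin{proof}
Closing the gaps of $F_y$ does not increase $\iint|t-t'|^{1-\alpha}$. So \eqref{eq:BP} shows that $s_\alpha(F)$ is at least the $L^{2-\alpha}$ norm of $\sigma_F$ with respect to the probability measure $\pi^{-1}\sigma_F\dd y\dd\theta$. Equality holds if $\alpha=1$ or if $F$ is convex. For convex $F$, the $L^2$ norm is $\sqrt{3/\pi}$, by \eqref{eq:BP} with $K=1$. Both claims follow from Jensen's inequality.
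\end{proof}

\begin{lemma}\label{lem:sym}
Every $E\in\sym$ satisfies $B_{1/2}\subset E\subset\overline B_{1/\sqrt2}$. If $E\in\sym$, or if $E$ is an equilateral triangle of area $1$, then
\begin{equation}\label{eq:round}
s_1(E)\geq0.9204,\qquad\Lambda(E)\leq0.0163 .
\end{equation}
Finally, $\nl(E)\geq\frac9{10}\nl(E')$ for all $E,E'\in\sym$.
\end{lemma}

\begin{proof}
Let $E\in\sym$, and let $r$ and $R$ be the minimum and the maximum of its radial function $\rho$. The body $E$ lies in a regular $k$-gon of inradius $r$ and contains one of circumradius $R$. Comparing areas gives $2R^2\leq1\leq4r^2$, and we also have $r\geq R\cos(\pi/k)$. This proves the inclusions, and $\Lambda(E)\leq(\sqrt{\pi/2}-1)^3<0.0163$.

The covariance matrix of $E$ is $\varsigma^2\mathrm{Id}$ for some $\varsigma>0$, and we claim that $\varsigma^2\leq1/12$. For even $k$ this follows from \cite{BB} (see also \cite{Me}): among centrally symmetric planar convex bodies of given area, parallelograms maximize the determinant of the covariance matrix. For odd $k\geq5$, the function $\rho^2$ has mean $1/\pi$, and its minimum is at least $c:=\cos^2(\pi/5)$ times its maximum. The Kantorovich inequality gives
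\[
2\varsigma^2=\frac14\int_0^{2\pi}\rho^4\leq\frac1{2\pi}\,\frac{(1+c)^2}{4c}<\frac{1.046}{2\pi}<\frac16 .
\]
With $\phi(x):=(1-x^2/(5\varsigma^2))_+$ we have $\int\sigma_E\phi\geq\frac45$ and $\int\phi^2=\frac{16}{15}\sqrt5\,\varsigma$. By the Cauchy--Schwarz inequality,
\[
s_1(E)\geq\frac{3}{5\sqrt5\,\varsigma}\geq\frac{6\sqrt3}{5\sqrt5}>0.9295 .
\]
Lemma~\ref{lem:s} then yields $\nl(E)/\nl(E')\geq0.9295^2\,\pi/3>0.9$.

Now let $E$ be the triangle. Each $\sigma_E$ is a tent function, so $\int\sigma_E^2=\frac23\bar\sigma_\theta$. Moreover $\bar\sigma_\theta=3^{1/4}/\cos\vartheta$, where $\vartheta\in[0,\pi/6]$ is the angle between the chord and the nearest altitude. Hence $s_1(E)=\frac2\pi3^{1/4}\log3>0.9204$. The integrand of $\Lambda(E)$ is convex in $\vartheta$, and its values at $0,\pi/12,\pi/6$ are less than $0.0047$, $0.0090$, $0.0418$. The trapezoidal rule gives $\Lambda(E)<0.0162$.
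\end{proof}

\begin{lemma}\label{lem:verify}
Let $E$ be critical for $\en$. If \eqref{eq:round} holds and $\gamma\nl(E)\leq\Gamma_*\per_\psi(E)$, then \eqref{eq:criterion} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:mu}, $\mu/(2\gamma)\geq\frac14\nl(E)(4-\alpha+1/\Gamma_*)$. The function $\alpha\mapsto1/\Gamma_*$ is concave, so its values at $0$ and $1$ give $1/\Gamma_*\geq\frac12(1+\sqrt2-\alpha)$. Also $s_\alpha(E)/D_0\geq\lambda:=0.8156$. Put $t=1-\alpha$. Using \eqref{eq:s}, $\pi=4/D_0^2$ and $\lambda^t\geq1-0.204\,t$, we get
\begin{align*}
(2-\alpha)D_0^\alpha\,\frac\mu{2\gamma}
&\geq\Bigl(3+\frac{\sqrt2}{2+t}\Bigr)\lambda^{1+t}
\geq0.8156\,(3.707-0.354\,t)(1-0.204\,t)\\
&\geq3.023-t=2+\alpha+0.023 .
\end{align*}
On the other hand, $\frac43\alpha(2-\alpha)\Lambda(E)<0.022$.
\end{proof}

The next estimate is the source of nonexistence.

\begin{lemma}\label{lem:spread}
If $F$ is connected, $|F|=1$ and $s_1(F)\leq1/\sqrt2$, then $\per(F)\,s_1(F)\geq4$.
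\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:split} with exponent $1$ and $D=1/s_1(F)\geq\sqrt2$. Then $c_0=2/D$, $c_1=1/D^2$, $G''(t)=2(1-t/D)^2$, and the left side of \eqref{eq:split} is $\pi/D$.

Define $g$ by $g''(u)=2(1-u)_+^2$ and $g(0)=g'(0)=0$. Since $1/D\leq D/2$, a comparison of second derivatives gives $2D^2G(t)\geq8g(Dt/2)$. For $u\leq1$,
\[
g'(u)=\tfrac23\bigl(1-(1-u)^3\bigr),\qquad ug'(u)-g(u)=u^2-\tfrac43u^3+\tfrac12u^4 .
\]
The tangent lines to $g$ at $u=0.314$ and $u=0.54$ show that, for all $u\geq0$,
\[
\tfrac12+8g(u)\geq3.6\,u,\qquad1+8g(u)\geq4.8\,u .
\]
Taking convex combinations, for $b\in[0,1]$ and $t\geq0$ we get
\[
1-\tfrac b2+2D^2G(t)\geq(2.4-0.6\,b)\,Dt .
\]
Choose $b=4m_F(1-m_F)$ and $t=\ell_j$, and sum over $j$. By \eqref{eq:N},
\[
N+2D^2\Bigl[\sum_jG(\ell_j)-c_1m_F(1-m_F)\Bigr]\geq(2.4-0.6\,b)\,D\sigma_F\qquad\text{a.e.\ in }J.
\]
Since $\int b\,\sigma_F=\frac23$, the right side has integral $2D$. Integrating in $\theta$ and using \eqref{eq:crofton} and \eqref{eq:split}, we find $\per(F)+2\pi D-4D\geq2\pi D$. Thus $\per(F)\geq4D$.
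\end{proof}

\begin{lemma}\label{lem:nonex}
Let $W\in\sym$. Suppose that $E$ attains $\mathfrak e(\gamma_0)$ and that $\gamma_0\nl(E)=\Gamma_*\per_\psi(E)$. Then \eqref{eq:min} has no solution for $\gamma>\gamma_0$.
\end{lemma}

\begin{proof}
Let $F$ be a solution for some $\gamma>\gamma_0$. It is connected, and it is no worse than two distant copies of $E$. Hence
\begin{align*}
\per_\psi(F)+\gamma_0\nl(F)&\geq\E_{\gamma_0}(E)=\sqrt2\,\per_\psi(E)+2^{1-a}\gamma_0\nl(E),\\
\per_\psi(F)+\gamma\nl(F)&\leq\sqrt2\,\per_\psi(E)+2^{1-a}\gamma\nl(E).
\end{align*}
Subtracting gives $\nl(F)\leq2^{1-a}\nl(E)$. Also $\nl(E)\leq\nl(W)$, by the minimality of $E$ and the Wulff inequality. Therefore
\[
\nl(F)=\tau^{1-a}\nl(W),\qquad\text{that is,}\qquad s_\alpha(F)=s_\alpha(W)/\sqrt\tau,
\]
for some $\tau\geq2$.

Let $j=\lfloor\tau\rfloor$, and let $Q$ be a random variable with values in $\{j,j+1\}$ such that $\mathbb E\,Q^{1-a}=\tau^{1-a}$. Comparing $F$ with $Q$ distant copies of $W$ and taking expectations, we get $\per_\psi(F)\leq2\,\mathbb E\sqrt Q$. As $0<a-1\leq1$, Jensen's inequality gives $\mathbb E\,Q^{-1}\geq1/\tau$. Moreover
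\[
\mathbb E\,Q\cdot\mathbb E\,Q^{-1}\leq1+\frac1{4j(j+1)}\leq\frac{25}{24}.
\]
So $\mathbb E\,Q\leq\frac{25}{24}\tau$, and Lemma~\ref{lem:s} yields
\[
\per_\psi(F)\,s_\alpha(F)\leq2\sqrt{\tfrac{25}{24}}\,s_\alpha(W)\leq\frac5{\sqrt{2\pi}}<2 .
\]
On the other hand, $s_1(F)\leq s_\alpha(F)<1/\sqrt2$, and $\per_\psi\geq\frac12\per$ because $B_{1/2}\subset W$. Lemma~\ref{lem:spread} gives $\per_\psi(F)\,s_\alpha(F)\geq2$, a contradiction.
\end{proof}

It remains to handle disconnected competitors. The scaling argument and the scalar inequality used in case (i) below are adapted from Frank and Nam \cite{FN}.

\begin{lemma}\label{lem:disconnected}
Let $|F|=1$. Then $\en(F)\geq\mathfrak e(\gamma)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma\leq\gamma_W$;
\item[(ii)] $\gamma\nl(W)\leq4$ and $\per_\psi(F)\leq12/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_i$ be the components of $F$, let $t_i=|F_i|$, and put $\widehat F_i=t_i^{-1/2}F_i$. Then
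\[
\en(F_i)=t_i^a\,\en(\widehat F_i)+(t_i^{1/2}-t_i^a)\,\per_\psi(\widehat F_i)\geq t_i^a\,\mathfrak e(\gamma)+2(t_i^{1/2}-t_i^a).
\]
Set $S=\sum_i\sqrt{t_i}$ and $\Gamma=\frac12\gamma\nl(W)$. Since $\mathfrak e(\gamma)\leq\en(W)=2+2\Gamma$, summation gives
\begin{equation}\label{eq:star}
\tfrac12\bigl(\en(F)-\mathfrak e(\gamma)\bigr)\geq S-1-\Gamma\Bigl(1-\sum_it_i^a\Bigr).
\end{equation}

In case (i) we have $\Gamma\leq\Gamma_*$. Let $\phi(t)=\sqrt t+\Gamma_*t^a$ and $h(t)=\phi(t)+\phi(1-t)-\phi(1)$. Since $0\leq a(a-1)(a-2)(a-3)\leq\frac9{16}$ and $\Gamma_*\leq\sqrt2$, we have $\phi''''<0$ on $(0,1]$. So $h''$ is concave and symmetric about $\frac12$, hence nondecreasing on $(0,\frac12]$. Thus $h$ is first concave and then convex on $[0,\frac12]$. From $h(0)=h(\frac12)=h'(\frac12)=0$ we conclude that $h\geq0$. This remains true if $\Gamma_*$ is replaced by a smaller number. By scaling, $\phi$ is therefore subadditive on $[0,1]$. Hence $\sum_i\phi(t_i)\geq\phi(1)$, and the right side of \eqref{eq:star} is nonnegative.

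In case (ii) we have $\Gamma\leq2$, and $1\leq S\leq\frac65$ by the Wulff inequality. Therefore
\[
\Gamma\Bigl(1-\sum_it_i^a\Bigr)\leq4\sum_{i<j}t_it_j\leq(S^2-1)^2\leq\tfrac15\bigl(\tfrac{11}5\bigr)^2(S-1)\leq S-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
\textit{Step 1: a critical set.} By Lemma~\ref{lem:sym} and the Blaschke selection theorem, $\sym$ is compact. So $\en$ has a minimizer $E$ in $\sym$. We show that it is critical.

Let $h_E$ be its support function, and let $\varphi\in C(\mathbb S^1)$ be invariant under the rotation by $2\pi/k$. For small $|t|$ put
\[
E_t:=\{X:\ X\cdot\nu\leq h_E(\nu)+t\varphi(\nu)\ \text{ for all }\nu\in\mathbb S^1\}.
\]
By the symmetry of the mixed area,
\[
\per_\psi(E_t)=\int_{\partial W}h_{E_t}(\nu_W)\dd\Hone\leq\per_\psi(E)+t\int_{\partial W}\varphi(\nu_W)\dd\Hone .
\]
Aleksandrov's variational formula, in the pointwise form of \cite[Section~4]{HLYZ}, gives $\frac{\mathrm d}{\mathrm dt}\big|_{t=0}\int_{E_t}w=\int_{\partial E}w\,\varphi(\nu_E)\dd\Hone$ for every continuous $w$. Also
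\[
\nl(E_t)=\nl(E)+2\int v_E\,(\chi_{E_t}-\chi_E)+O(|t|^a).
\]
The function $|E_t|^{-1/2}\per_\psi(E_t)+\gamma|E_t|^{-a}\nl(E_t)$ has a minimum at $t=0$. Using both signs of $t$, we get \eqref{eq:crit} for invariant $\varphi$. Both measures in \eqref{eq:crit} are invariant, so it holds for all $\varphi$.

\medskip\noindent\textit{Step 2: connected competitors.} Call $\gamma$ \emph{good} if some minimizer $E_\gamma$ of $\en$ in $\sym$ satisfies $\gamma\nl(E_\gamma)\leq\Gamma_*\per_\psi(E_\gamma)$. In that case Lemmas~\ref{lem:sym} and~\ref{lem:verify} and the Main Lemma show that $E_\gamma$ is the unique set attaining $\mathfrak e(\gamma)$. In particular it is the only minimizer in $\sym$. Moreover $\mu-2\gamma v_{E_\gamma}>0$ on $\partial E_\gamma$, so by \eqref{eq:crit} the area measures of $E_\gamma$ and $W$ have the same null sets. If $W$ is a polygon, then $E_\gamma$ is a polygon with the same normals.

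Every minimizer $E$ in $\sym$ has $\per_\psi(E)\geq2$ and $\nl(E)\leq\nl(W)$, so all $\gamma\leq\gamma_W$ are good. By compactness of $\sym$, large $\gamma$ are not good, and the good values form a closed subset of $(0,\infty)$. Let $(0,\gamma_0]$ be the maximal initial interval of good values, so that $\gamma_0\geq\gamma_W$. Take values that are not good and decrease to $\gamma_0$. The corresponding minimizers in $\sym$ converge to $E_{\gamma_0}$, whence $\gamma_0\nl(E_{\gamma_0})=\Gamma_*\per_\psi(E_{\gamma_0})$. By Lemma~\ref{lem:nonex}, problem \eqref{eq:min} has no solution for $\gamma>\gamma_0$.

\medskip\noindent\textit{Step 3: the existence set is an interval.} Solutions of \eqref{eq:min} are connected. So for $\gamma\leq\gamma_0$ the only possible solution is $E_\gamma$, and it is a solution exactly when $\mathfrak e(\gamma)$ equals the infimum in \eqref{eq:min}. Both quantities are concave, hence continuous, in $\gamma$. The set $I$ of those $\gamma$ for which \eqref{eq:min} is solvable is therefore closed in $(0,\gamma_0]$. It contains $(0,\gamma_W]$, by Lemma~\ref{lem:disconnected}(i).

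Let $\gamma'\in I$, $E'=E_{\gamma'}$ and $\gamma<\gamma'$. We must show that $\gamma\in I$. By Lemma~\ref{lem:sym},
\[
\per_\psi(E')\leq2+\gamma'\bigl(\nl(W)-\nl(E')\bigr)\leq2+\tfrac19\gamma'\nl(E')\leq2+\tfrac{\sqrt2}9\per_\psi(E').
\]
Hence $\per_\psi(E')<\frac{12}5$ and $\gamma\nl(W)\leq\frac{10}9\sqrt2\,\per_\psi(E')<4$. If $\gamma\notin I$, there is $F$ of area $1$ with
\[
\en(F)<\mathfrak e(\gamma)\leq\en(E'),\qquad\text{while}\qquad\E_{\gamma'}(F)\geq\E_{\gamma'}(E').
\]
These inequalities imply $\nl(F)>\nl(E')$, and then $\per_\psi(F)<\per_\psi(E')<\frac{12}5$. This contradicts Lemma~\ref{lem:disconnected}(ii). Thus $I=(0,\gamma_*]$ with $\gamma_W\leq\gamma_*\leq\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Remark~\ref{rmk:polygons}, $W$ is critical for every $\gamma$, and by Lemma~\ref{lem:sym} it satisfies \eqref{eq:round}. Let $\gamma\leq\gamma_W$. Lemma~\ref{lem:verify} and the Main Lemma show that $W$ is the unique set attaining $\mathfrak e(\gamma)$. By Lemma~\ref{lem:disconnected}(i) it solves \eqref{eq:min}. It is the only solution, since solutions are connected.

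For $\gamma>\gamma_W$, two distant copies of $W$ have lower energy than $W$. If $n\geq4$, Lemma~\ref{lem:nonex} applies with $E=W$ and $\gamma_0=\gamma_W$, so there is no solution.
\end{proof}

\section{Larger exponents}\label{sec:large}

The number $\gamma_W$ in \eqref{eq:const} makes sense for all $\alpha\in(0,2)$. In the three-dimensional isotropic model, the ball is minimal up to the corresponding threshold for every exponent \cite{3d}. The planar crystalline analogue is false.

\begin{proposition}\label{prop:square}
Let $W$ be the unit square. If $\alpha<2$ is close enough to $2$, there is $\gamma<\gamma_W$ for which a rectangle of area $1$ has lower energy than $W$.
\end{proposition}

\begin{proof}
Let $R_t$ be the rectangle with sides $e^t$ and $e^{-t}$ parallel to those of $W$. Then $\per_\psi(R_t)=2\cosh t$. By \eqref{eq:BP}, $\nl(R_t)$ is proportional to $\iint\sigma_{R_t}^{3-\alpha}$. Hence
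\[
\lim_{\alpha\to2}\frac1{2-\alpha}\Bigl(\frac{\nl(R_t)}{\nl(W)}-1\Bigr)=L(t)-L(0),\qquad L(t):=\frac1\pi\int_0^\pi\!\int\sigma_{R_t}\log\sigma_{R_t}\dd y\dd\theta .
\]
Consider the chords making an angle $\vartheta\in(0,\pi/2)$ with the side of length $e^t$, and put $u=2t+\log\tan\vartheta$. The graph of $\sigma_{R_t}$ is a trapezoid of height $(\sin\vartheta\cos\vartheta)^{-1/2}e^{-|u|/2}$, whose two sloping parts carry total area $e^{-|u|}$. Therefore
\[
L(t)=-\frac1\pi\int_0^{\pi/2}\bigl(\log(\sin\vartheta\cos\vartheta)+|u|+e^{-|u|}\bigr)\dd\vartheta .
\]
This function is even and of class $C^2$, with $L''(0)=-\frac8\pi\int_0^{\pi/4}\tan\vartheta\dd\vartheta=-\frac4\pi\log2$. Since $(2-\alpha)\Gamma_*\to2(\sqrt2-1)/\log2$, we obtain
\[
\lim_{\alpha\to2}\bigl(\E_{\gamma_W}(R_t)-\E_{\gamma_W}(W)\bigr)=\Bigl(1-\frac{8(\sqrt2-1)}\pi\Bigr)t^2+o(t^2).
\]
The coefficient of $t^2$ is negative. Fix a small $t\neq0$, then $\alpha$ close to $2$, and finally $\gamma$ slightly below $\gamma_W$.
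\end{proof}

\end{document}
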